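\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\oh}{\operatorname{H}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cartan theorems over a discrete valuation base]
{A short proof of the Cartan theorems over a discrete valuation base}
\author{Claude}
\date{Autonomous unpublished manuscript}
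\maketitle

\section{Introduction}

In this paper we give a short and elementary proof of the relative Cartan
theorems of Taskinen and Vilonen~\cite{TV}. The base is a discrete valuation
ring $A\subset\bC[[t]]$ which is the union of Banach algebras $A_h$, growing as
the \emph{level} $h$ tends to $0$. The structure sheaf $\cA_X$ of a complex
manifold $X$ consists of the holomorphic functions with values in $A$. The main
example comes from the work of Kashiwara and Vilonen~\cite{KaVi} on the
codimension-three conjecture.

Cartan theorems with coefficients in a locally convex space go back to
Bungart~\cite{Bu}. Vogt~\cite{Vo} solved the Cauchy--Riemann equation for
functions with values in the dual of a Fr\'echet space with property (DN). These
results do not reach a general coherent $\cA_X$-module, whose local
presentations may need smaller and smaller levels as one goes to infinity in
$X$. That case is the main theorem of~\cite{TV}, which we prove under the same
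hypotheses (Theorem~\ref{main}):

\begin{thm*}[Taskinen--Vilonen]
Assume that $A$ satisfies conditions~\eqref{cond}. Then every coherent
$\cA_X$-module $\cF$ on a Stein manifold $X$ is generated by its global sections
and has $\oh^q(X,\cF)=0$ for all $q\geq1$.
\end{thm*}

The proof in~\cite{TV} is the only earlier one that we know. It lets the level
be a function on $X$, descends $\cF$ to the resulting sheaves of rings, solves
$\bar\partial$ with $L^2$-estimates in vector bundles over these rings, and
topologizes the spaces of sections. We keep the classical plan of treating
compact blocks first and then exhausting $\bC^N$, but we need none of these four
steps. They are replaced by two observations. First, sorting the monomials of a
power series of any level splits it into an entire part and a part which is
small at one level $k$, \emph{fixed in advance}. Second, a Neumann series carries
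a bounded splitting of functions over to sections of a coherent sheaf. Together
they produce generators of $\cF$ on larger and larger blocks whose transition
matrices all have level $k$. The passage to the limit then amounts to summing
series in Banach algebras.

Several ingredients are adapted from earlier work. Lemma~\ref{transfer} is a
linear form of Cartan's attaching lemma, and section~\ref{blocks} follows the
classical induction on blocks~\cite[Chapter III]{GR1}; for gluing arguments of
this kind over Banach rings see~\cite[Chapter 8]{LP} and~\cite[\S2.7]{KL}.
Inequality~\eqref{DN} is a form of property (DN), and Lemma~\ref{split} is an
instance of the comparison of weights which is customary in Vogt's splitting
theory. The final summation is the Mittag-Leffler argument behind the criterion
of Palamodov and Retakh, see~\cite{We}. Coherence is obtained from the $t$-adic
filtration, as in~\cite{TV} and~\cite[Chapter II]{Sch}. Our main contribution is
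the reduction to a single level in Lemmas~\ref{runge} and~\ref{generators}.

Section~\ref{general} lists the classical results which we use and contains the
Neumann series. In section~\ref{setup} we state the conditions on $A$ and prove
that $\cA_X$ is coherent. Section~\ref{blocks} treats compact blocks,
section~\ref{approximation} contains the approximation lemmas, and
section~\ref{final} completes the proof. No result of~\cite{TV} is used.

\section{Some general facts}
\label{general}

We use the following classical results on the sheaf $\cO$ of scalar holomorphic
functions, see~\cite{GR1,GR2,H}.
\begin{enumerate}[(1)]
\item The stalks of $\cO$ are Noetherian. After a linear change of coordinates
a non-zero germ is a unit times a Weierstrass polynomial.
\item The sheaf $\cO$ is coherent, and an increasing sequence of coherent ideals
of $\cO$ is locally stationary.
\item A coherent $\cO$-module on a Stein manifold is generated by its global
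sections (the classical theorem A).
\item A connected Stein manifold is isomorphic to a closed submanifold of some
$\bC^N$.
\end{enumerate}
Recall also that for a sheaf $\cF$ and a compact set $K\subset\bC^N$ the group
$\oh^q(K,\cF)$, $q\geq0$, is the direct limit of the corresponding groups of the
neighborhoods of $K$. In particular it can be computed from a flabby resolution
of $\cF$.

We write finite families of sections as columns and their coefficients as rows.
The norm of a matrix over a Banach algebra is the sum of the norms of its
entries, and operators act on rows entry by entry. The next lemma will be used
once for gluing and once for approximation. The module in it carries no
topology.

\begin{lem}
\label{transfer}
Let $B$ be a commutative Banach algebra and $\Pi$ a bounded $\bC$-linear
operator on $B$. Let $s$ and $u$ be columns of elements of a $B$-module, with
$s=Pu$ and $u=Ms$ for matrices $P,M$ over $B$. Let $P'$ be a matrix over $B$
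with $\|\Pi\|\,\|P'-P\|\,\|M\|\leq1/2$. Then for every row $f$ over $B$ there is
a row $v$ over $B$ such that $\|v\|\leq2\|f\|$ and
\begin{equation}
\label{decomposition}
fs=(\Pi v)P'u+(v-\Pi v)s\,.
\end{equation}
\end{lem}

\begin{proof}
Put $E=(P'-P)M$, so that $P'u=s+Es$. The right hand side
of~\eqref{decomposition} is then $(v+(\Pi v)E)s$. The operator
$v\mapsto(\Pi v)E$ has norm at most $1/2$, so the equation $v+(\Pi v)E=f$ has a
solution with $\|v\|\leq2\|f\|$.
\end{proof}

\section{The set up}
\label{setup}

\subsection{The conditions on the base}

Let positive numbers $w_h(j)=\|t^j\|_h$ be given for $0<h<S$ and $j\geq0$. Put
$R(h,j)=w_h(j+1)/w_h(j)$ and
\[
A_h=\Big\{a=\sum_j a_jt^j\in\bC[[t]]\ \Big|\
\|a\|_h=\sum_j|a_j|\,w_h(j)<\infty\Big\}\,.
\]
The conditions of~\cite[\S3]{TV} are as follows. The functions $h\mapsto w_h(j)$
are twice continuously differentiable, and there are constants $K_{h,k}$ such
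that for all $j,l$ and all $h<k$
\begin{subequations}
\label{cond}
\begin{align}
&w_h(j+l)\leq w_h(j)\,w_h(l) &&\text{(Banach algebra)},\\
&w_h(j)\leq1,\quad R(h,j)\leq1 &&\text{(normalization)},\\
&R(h,j)\to0\ \text{ as }j\to\infty &&\text{(locality)},\label{locality}\\
&w_h(j)\leq K_{h,k}\min\{j^{-1},R(k,j)\}\,w_k(j)
   &&\text{(controlled nuclearity)},\label{nuclearity}\\
&-\frac{d^2}{dh^2}\log w_h(j)\geq\frac1h\,\frac d{dh}\log w_h(j)
   &&\text{(subharmonicity)}.\label{subharmonicity}
\end{align}
\end{subequations}
We set $A=\varinjlim_{h\to0}A_h$. It is enough to
have~\eqref{subharmonicity} for small $h$, since decreasing $S$ does not change
$A$. The ring of~\cite{KaVi} has $w_h(j)=h^j/j!$.

The first two conditions make $A_h$ a Banach algebra with $\|1\|_h=1$. From the
others we need only the following. By~\eqref{locality},
\begin{equation}
\label{quasinilpotent}
w_h(j)^{1/j}\to0\quad\text{as }j\to\infty\,.
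\end{equation}
By~\eqref{nuclearity}, for $h<k$,
\begin{equation}
\label{shift}
\begin{gathered}
\text{the inclusion $A_k\to A_h$ is compact, and}\\
\text{$a\mapsto(a-a_0)/t$ is a bounded map $A_k\to A_h$}\,.
\end{gathered}
\end{equation}
Finally, \eqref{subharmonicity} says that $\log w_h(j)$ is a concave function of
$\log h$. Let $h<k$ and $\theta>0$, and put $h'=h(h/k)^\theta$. Then
$(1+\theta)\log h=\log h'+\theta\log k$, so concavity gives
\begin{equation}
\label{DN}
w_{h'}(j)\leq w_h(j)\Big(\frac{w_h(j)}{w_k(j)}\Big)^{\theta}
\qquad\text{for all }j\,.
\end{equation}

\subsection{The structure sheaf}

We write $\cA_X$ for the sheaf of holomorphic functions on $X$ with values in
$A$, and $\cA=\cA_{\bC^N}$. For a polyradius $\rho=(\rho_1,\dots,\rho_N)$ let
$B(\rho,h)$ be the Banach algebra of the series
\[
f=\sum_{\alpha,j}a_{\alpha j}z^\alpha t^j\qquad\text{with}\qquad
\|f\|_{\rho,h}=\sum_{\alpha,j}|a_{\alpha j}|\,\rho^\alpha w_h(j)<\infty\,.
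\]
A number $\rho>0$ stands for $(\rho,\dots,\rho)$. Polynomials are dense in
$B(\rho,h)$, and the elements of $B(\rho,h)$ are holomorphic $A_h$-valued
functions on the open polydisk of radius $\rho$. Conversely,
\begin{equation}
\label{expansion}
\begin{gathered}
\text{a section of $\cA$ over the closed polydisk of radius $\rho$}\\
\text{lies in $B(\rho,h)$ for all small $h$}\,.
\end{gathered}
\end{equation}
Indeed, the section is bounded on the closed polydisk of radius $\lambda\rho$
for some $\lambda>1$. In a countable direct limit of Banach spaces with compact
inclusions, a bounded set is contained and bounded in one of the
spaces~\cite{Ko}. So the section is bounded there in some $A_h$, and Cauchy's
formula gives $\sum_j|a_{\alpha j}|w_h(j)\leq C(\lambda\rho)^{-\alpha}$. This
proves~\eqref{expansion}. It follows that a section of $\cA$ over any compact
set is, for all small $h$, a holomorphic $A_h$-valued function near that set.

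Clearly $t$ is not a zero divisor in $\cA$. By~\eqref{shift} we have
$\cA=\cO\oplus t\cA$. Hence $\cA/t^n\cA$ is a free $\cO$-module of rank $n$, and
a non-zero germ can be written as $t^n(g_0+tg_1)$ with $0\neq g_0\in\cO_x$ and
$g_1\in\cA_x$. By~\eqref{quasinilpotent} the series $\sum(-tf)^j$ converges for
every $f\in B(\rho,h)$. So $t$ lies in the Jacobson radical of each stalk
$\cA_x$, and Nakayama's lemma applies to the ideal $t\cA_x$.

\begin{lem}
\label{noetherian}
The stalks of $\cA$ are Noetherian.
\end{lem}

\begin{proof}
We use induction on $N$ and adapt the usual proof of Weierstrass
division~\cite[Chapter 2]{GR2}. Let $\Lambda$ be the stalk at the origin. It
suffices to show that $\Lambda/f\Lambda$ is a Noetherian module for each
$f\neq0$. Write $f=t^ng$ with $g=g_0+tg_1$ as above. As
$\Lambda/t\Lambda=\cO_0$ is Noetherian, we only have to treat
$\Lambda/g\Lambda$. If $g_0(0)\neq0$ then $g$ is a unit; this covers $N=0$.
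Otherwise we may assume that $g_0$ is a Weierstrass polynomial in $z_N$, of
degree $b$. By induction it is enough to show that $1,z_N,\dots,z_N^{b-1}$
generate $\Lambda/g\Lambda$ over the ring of germs independent of $z_N$.

Given $a\in\Lambda$, choose $B=B(\rho,h)$ containing $a,g_0,g_1$, and decrease
$\rho_1,\dots,\rho_{N-1}$ until $\|g_0-z_N^b\|<\rho_N^b$. Define bounded
operators $\tau,\sigma$ on $B$ by $v=z_N^b\,\tau v+\sigma v$, where $\sigma v$
has degree less than $b$ in $z_N$. Since $\|\tau\|\leq\rho_N^{-b}$, the operator
$T=g_0\tau+\sigma=1+(g_0-z_N^b)\tau$ is invertible. Both $T$ and
$D=T^{-1}g_1\tau$ commute with $t$, so $\|(tD)^j\|\leq w_h(j)\|D\|^j$.
By~\eqref{quasinilpotent} the operator $g\tau+\sigma=T(1+tD)$ is invertible too.
Hence $a=g\,\tau v+\sigma v$ for some $v\in B$.
\end{proof}

\begin{rmk}
The preprint version of~\cite{TV} divides with respect to $t$, with remainders
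in $\cO_x[t]$. This is not possible in general: $A$ contains divergent series
$a(t)$, and the remainder of $a(t)$ modulo $t-z_1$ would be $a(z_1)$.
\end{rmk}

\begin{prop}
\label{coherence}
$\cA$ is a coherent sheaf of rings.
\end{prop}

\begin{proof}
Let $\varphi:\cA^p\to\cA$ be a homomorphism defined near a point $x$, with kernel
$\cK$ and image $\cI$. Its reduction $\varphi_n$ modulo $t^{n+1}$ is a map of
free $\cO$-modules of finite rank. Put $\cI_n=\{a\in\cA\mid t^na\in\cI\}$ and
$\cI_\infty=\bigcup_n\cI_n$. The image $\cJ_n$ of $\cI_n$ in $\cA/t\cA=\cO$ is the
kernel of $t^n:\cO\to\coker\varphi_n$, so it is coherent. On a neighborhood of
$x$ the increasing sequence of these ideals is therefore constant from some index
$n$ on. There we have
$\cI_\infty=\cI_n+(\cI_\infty\cap t\cA)=\cI_n+t\cI_\infty$, and so
$\cI_\infty=\cI_n$ by Lemma~\ref{noetherian} and Nakayama's lemma.

Suppose that $\varphi(v)=t^{n+1}a$. Then $a\in\cI_\infty=\cI_n$, so
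$t^na=\varphi(v')$ for some $v'$, and $v-tv'\in\cK$. Thus $\cK$ and
$\ker\varphi_n$ have the same image in $\cO^p$. This image is coherent over
$\cO$, and it equals $\cK/t\cK$ because $\cK\cap t\cA^p=t\cK$. Lift finitely many
of its generators near $x$ to sections of $\cK$. By Lemma~\ref{noetherian} and
Nakayama's lemma the lifts generate $\cK$ near $x$.
\end{proof}

Consequently an $\cA$-module $\cF$ is coherent if and only if it is locally
finitely presented. In that case $t\cF$ is coherent over $\cA$, the quotient
$\cF/t\cF$ is coherent over $\cO$, and
\begin{equation}
\label{nakayama}
\text{germs which generate $\cF_x/t\cF_x$ also generate $\cF_x$}\,.
\end{equation}

\section{Cartan theorems on compact blocks}
\label{blocks}

A compact block in $\bC^N=\bR^{2N}$ is a product of $2N$ compact intervals, some
of which may be points. We say that a finite column of elements of $\cF(Q)$
\emph{generates $\cF$ on $Q$} if it generates the stalk at each point of $Q$.

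\begin{thm}
\label{compact}
Let $\cF$ be a coherent $\cA$-module defined near a compact block $Q$. Then
\begin{enumerate}[\rm(i)]
\item $\oh^q(Q,\cF)=0$ for $q\geq1$;
\item some column generates $\cF$ on $Q$;
\item if $s$ generates $\cF$ on $Q$, then every element of $\cF(Q)$ equals $fs$
for a row $f$ over $\cA(Q)$.
\end{enumerate}
\end{thm}

For a given $Q$ it is enough to prove (i) for all $\cF$. Indeed, by the
classical theorem A some column $\bar s$ generates $\cF/t\cF$ on $Q$. It lifts to
$\cF$ by (i) for $t\cF$, and~\eqref{nakayama} gives (ii). Statement (iii) follows
from (i) for the kernel of the map $\cA^p\to\cF$ defined by $s$.

We prove (i) by induction on the dimension of $Q$, the case of a point being
trivial. After permuting the coordinates and multiplying one of them by
$\sqrt{-1}$ if necessary, we may assume that $\Re z_1$ is not constant on $Q$. We
call the sets $Q[a,b]=\{z\in Q\mid a\leq\Re z_1\leq b\}$ slabs. The theorem holds
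for the slices $Q[c,c]$ by induction.

\begin{lem}
\label{cousin}
Let $Q'=Q[a,c]$, $Q''=Q[c,b]$ and $L=Q[c,c]$. Let $\cG$ be a coherent
$\cA$-module near $Q$ which is generated by a column $u$ on $Q'$ and by a column
$s$ on $Q''$. Then $\cG(L)=\cG(Q')|_L+\cG(Q'')|_L$.
\end{lem}

\begin{proof}
Let $m\in\cG(L)$. By (iii) for $L$ we have $m=fs$, $s=Pu$ and $u=Ms$ with
matrices over $\cA(L)$. Choose $h$ and a bounded open block
$U=I\times J\times W\supset L$ such that $f,P,M$ are holomorphic near $\bar U$
with values in $A_h$. Here $I=(c-\delta,c+\delta)$ and $J$ are the ranges of
$\Re z_1$ and $\Im z_1$. Let $B$ be the Banach algebra of bounded holomorphic maps
$U\to A_h$. It acts on $\cG(L)$.

Let $\chi$ be a smooth function of $\Re z_1$ which is $0$ for
$\Re z_1\leq c-\delta/2$ and $1$ for $\Re z_1\geq c+\delta/2$. For $v\in B$ form
the Cauchy transform
\[
Tv(z_1,z')=\frac1\pi\int_{I\times J}\frac{v(\zeta,z')}{z_1-\zeta}\,
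\frac{\partial\chi}{\partial\bar\zeta}\,d\lambda(\zeta)\,,
\qquad(z_1,z')\in\bC\times W\,,
\]
where $\lambda$ is Lebesgue measure. It is continuous, bounded by a constant
times $\|v\|$, and holomorphic in $z'$. On $\bR\times J\times W$ its derivative
$\partial Tv/\partial\bar z_1$ is $v\,\partial\chi/\partial\bar z_1$, extended by
zero. Hence $\Pi v=\chi v-Tv$ defines a bounded operator on $B$. Extending
$\chi v$ by zero, we see that $\Pi v$ is holomorphic on
$(-\infty,c+\delta)\times J\times W\supset Q'$. Likewise
$v-\Pi v=(1-\chi)v+Tv$ is holomorphic on
$(c-\delta,\infty)\times J\times W\supset Q''$.

The matrix $P$ is a uniform limit on $U$ of matrices $P'$ over $A_h[z]$. To see
this, write $P$ as an iterated Cauchy integral over the boundaries of slightly
larger rectangles, pass to Riemann sums, and apply Runge's theorem to the
functions $(\zeta_i-z_i)^{-1}$. So Lemma~\ref{transfer} applies with a polynomial
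matrix $P'$. The first term in~\eqref{decomposition} then extends to $Q'$ and the
second to $Q''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
Let $\xi\in\oh^q(Q,\cF)$ with $q\geq1$, and let $\bar s$ generate $\cF/t\cF$ on
$Q$. Call a slab \emph{good} if $\xi$ restricts to zero on it and $\bar s$ lifts
to $\cF$ on it. By induction every slice is good, and hence so is every slab in
a small neighborhood of a slice. By compactness we can cut $Q$ into finitely
many consecutive good slabs. It remains to show that the union of two good slabs
$Q'=Q[a,c]$ and $Q''=Q[c,b]$ is good.

Let $u$ and $s$ be lifts of $\bar s$ on $Q'$ and $Q''$. They generate $\cF$ there
by~\eqref{nakayama}, and $tu$ and $ts$ generate $t\cF$. So Lemma~\ref{cousin}
applies to both $\cF$ and $t\cF$. On $L=Q[c,c]$ the entries of $u-s$ are sections
of $t\cF$. By the lemma we can change $u$ and $s$ by sections of $t\cF$ so that
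they agree on $L$, and then they glue to a lift on $Q'\cup Q''$. Next consider
the Mayer--Vietoris sequence
\[
\oh^{q-1}(L,\cF)\to\oh^q(Q'\cup Q'',\cF)\to
\oh^q(Q',\cF)\oplus\oh^q(Q'',\cF)\,.
\]
The first map is zero, by the lemma if $q=1$ and by induction if $q\geq2$. Hence
$\xi$ restricts to zero on $Q'\cup Q''$.
\end{proof}

\section{Approximation lemmas at a fixed level}
\label{approximation}

We fix a level $k\in(0,S)$ for the rest of the paper. The next lemma is the only
place where subharmonicity is used.

\begin{lem}
\label{split}
Let $\rho>0$, $h<k$ and $\ep>0$. There is a linear operator $\Pi$ of norm at most
$1$ on $B(2\rho,h)$ such that, for every $v$,
\[
\Pi v\in\cA(\bC^N)\qquad\text{and}\qquad
\|v-\Pi v\|_{\rho,k}\leq\ep\,\|v\|_{2\rho,h}\,.
\]
\end{lem}

\begin{proof}
Let $\Pi$ keep the monomials $z^\alpha t^j$ for which
\[
\ep\,2^{|\alpha|}w_h(j)<w_k(j)
\]
and discard the others. A discarded monomial has
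$\rho^{|\alpha|}w_k(j)\leq\ep\,(2\rho)^{|\alpha|}w_h(j)$, which gives the
estimate. Now let $\theta>0$ and $h'=h(h/k)^\theta$. By~\eqref{DN} a monomial
which is kept has $2^{\theta|\alpha|}w_{h'}(j)\leq\ep^{-\theta}w_h(j)$. Hence
$\Pi v\in B(2^{1+\theta}\rho,h')$. As $\theta$ is arbitrary, $\Pi v$ is a section
of $\cA$ on all of $\bC^N$.
\end{proof}

For $\nu\geq0$ put
\[
Q_\nu=\{z\mid|\Re z_i|\leq4^\nu,\ |\Im z_i|\leq4^\nu\text{ for all }i\}\,,
\qquad B_\nu=B(2\cdot4^\nu,k)\,,
\]
and write $\|\cdot\|_{(\nu)}$ for the norm of $B_\nu$. The block $Q_\nu$ contains
the closed polydisk of radius $4^\nu$ and lies in the open polydisk of radius
$2\cdot4^\nu$. So we have restriction maps
$\cO(Q_{\nu+1})\to B_\nu\to\cA(Q_\nu)$. The inclusion $B_{\nu+1}\subset B_\nu$
does not increase norms.

Let $\cF$ be a coherent $\cA$-module on $\bC^N$.

\begin{lem}
\label{runge}
Let $s$ generate $\cF$ on $Q_{\nu+1}$, let $m\in\cF(Q_{\nu+1})$ and let
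$\eta>0$. Then there are $m'\in\cF(Q_{\nu+2})$ and a row $c$ over $B_\nu$ with
\[
m=m'+cs\ \text{ on }Q_\nu\qquad\text{and}\qquad\|c\|_{(\nu)}\leq\eta\,.
\]
\end{lem}

\begin{proof}
By Theorem~\ref{compact} some column $u$ generates $\cF$ on $Q_{\nu+2}$, and we
have $m=fs$, $s=Pu$ and $u=Ms$ with matrices over $\cA(Q_{\nu+1})$.
By~\eqref{expansion} their entries lie in $B=B(4^{\nu+1},h)$ for some $h<k$.
Choose $\ep>0$ with $2\ep\|f\|\leq\eta$, and let $\Pi$ be given by
Lemma~\ref{split} for $\rho=2\cdot4^\nu$. Apply Lemma~\ref{transfer} to the
$B$-module $\cF(Q_\nu)$, with a polynomial matrix $P'$ close to $P$. Then
$m'=(\Pi v)P'u$ is defined on $Q_{\nu+2}$, and $c=v-\Pi v$ satisfies
$\|c\|_{(\nu)}\leq\ep\|v\|\leq\eta$.
\end{proof}

\begin{lem}
\label{generators}
There are columns $s_\nu$ generating $\cF$ on $Q_{\nu+1}$ and matrices $C_\nu$
over $B_\nu$ such that $s_{\nu+1}=C_\nu s_\nu$ on $Q_\nu$ for all $\nu\geq0$.
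\end{lem}

\begin{proof}
Let $s_0$ be any column generating $\cF$ on $Q_1$, and suppose that $s_\nu$ has
been found. Take a column $u$ generating $\cF$ on $Q_{\nu+2}$. By
Theorem~\ref{compact} we can write $u=(M_0+tM_1)s_\nu$ on $Q_{\nu+1}$, with $M_0$
over $\cO(Q_{\nu+1})$ and $M_1$ over $\cA(Q_{\nu+1})$. Lemma~\ref{runge}, applied
to each entry of $M_1s_\nu$, gives $M_1s_\nu=u'+Cs_\nu$ on $Q_\nu$, with $u'$
defined on $Q_{\nu+2}$ and $C$ over $B_\nu$. Put
\[
s_{\nu+1}=u-tu'\,,\qquad C_\nu=M_0+tC\,.
\]
Then $C_\nu$ is a matrix over $B_\nu$ and $s_{\nu+1}=C_\nu s_\nu$ on $Q_\nu$.
By~\eqref{nakayama} the column $s_{\nu+1}$ generates $\cF$ on $Q_{\nu+2}$.
\end{proof}

\section{Cartan theorems on Stein manifolds}
\label{final}

\begin{thm}
\label{main}
Assume that $A$ satisfies conditions~\eqref{cond}. Then every coherent
$\cA_X$-module $\cF$ on a Stein manifold $X$ is generated by its global sections
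and has $\oh^q(X,\cF)=0$ for all $q\geq1$.
\end{thm}

\begin{proof}
We may assume that $X$ is connected, and choose a closed embedding
$\iota:X\to\bC^N$. In local coordinates in which $X$ is given by
$z_1=\dots=z_d=0$, the expansion~\eqref{expansion} shows that
$\iota_*\cA_X=\cA/(z_1,\dots,z_d)$. So $\iota_*\cF$ is locally finitely presented
over $\cA$, hence coherent. It has the same cohomology as $\cF$, and the same
stalks along $X$. We may therefore assume that $X=\bC^N$.

It suffices to prove the vanishing statement. Indeed, if $\oh^1(X,t\cF)=0$ then
all global sections of $\cF/t\cF$ lift to $\cF$, and the lifts generate $\cF$ by
the classical theorem A and~\eqref{nakayama}.

Let $(\cC^\bullet,d)$ be a flabby resolution of $\cF$, and let
$\omega\in\cC^q(X)$ with $q\geq1$ and $d\omega=0$. By Theorem~\ref{compact} there
are $\beta_\nu\in\cC^{q-1}(Q_{\nu+1})$ with $d\beta_\nu=\omega$ on $Q_{\nu+1}$.

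Let $q\geq2$. By the same theorem $\beta_{\nu+1}-\beta_\nu=d\gamma$ on
$Q_{\nu+1}$, and $\gamma$ extends to $X$ by flabbiness. We replace
$\beta_{\nu+1}$ by $\beta_{\nu+1}-d\gamma$, successively for $\nu=0,1,\dots$.
Then the $\beta_\nu$ glue to a global primitive of $\omega$.

Let $q=1$, so that $\beta_{\nu+1}-\beta_\nu\in\cF(Q_{\nu+1})$. Take $s_\nu$ and
$C_\nu$ from Lemma~\ref{generators}. By Lemma~\ref{runge} we can subtract an
element of $\cF(Q_{\nu+2})$ from $\beta_{\nu+1}$, successively for
$\nu=0,1,\dots$, so that
\[
\beta_{\nu+1}-\beta_\nu=c_\nu s_\nu\ \text{ on }Q_\nu\,,\qquad
\|c_\nu\|_{(\nu)}\prod_{\mu<\nu}\big(1+\|C_\mu\|_{(\mu)}\big)\leq2^{-\nu}\,,
\]
where $c_\nu$ is a row over $B_\nu$. The series
\[
e_\mu=c_\mu+\sum_{\nu>\mu}c_\nu C_{\nu-1}\cdots C_\mu
\]
converges to a row over $B_\mu$, because its term of index $\nu$ has norm at most
$2^{-\nu}$. It satisfies $e_\mu=c_\mu+e_{\mu+1}C_\mu$. Hence on $Q_\mu$
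\[
\beta_\mu+e_\mu s_\mu=\beta_\mu+c_\mu s_\mu+e_{\mu+1}s_{\mu+1}
=\beta_{\mu+1}+e_{\mu+1}s_{\mu+1}\,.
\]
So the sections $\beta_\mu+e_\mu s_\mu\in\cC^0(Q_\mu)$ glue to a section
$\beta\in\cC^0(X)$. As each $e_\mu s_\mu$ is a section of $\cF$, we have
$d\beta=\omega$.
\end{proof}

\end{document}
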